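\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\nd}{nd}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\AM}{\mathsf{AM}}
\newcommand{\coAM}{\mathsf{coAM}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\SZK}{\mathsf{SZK}}
\newcommand{\NISZK}{\mathsf{NISZK}}
\newcommand{\GapDense}{\mathsf{GapDense}}

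\title{Computing the canonical filtration of a lattice reduces to statistical zero knowledge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every Euclidean lattice has a canonical (Harder--Narasimhan) filtration, whose first term minimizes $\det(M)^{1/\rk M}$ over all nonzero sublattices $M$.
When the rank of $M$ is prescribed, this minimization is $\NP$-hard.
When the rank is free, reverse Minkowski theorems place the problem of approximating the minimum within a factor $O(\sqrt{\log n})$ in statistical zero knowledge ($\SZK$), but they say nothing about smaller factors.
We show that even the exact problem is not $\NP$-hard, unless the polynomial hierarchy collapses.
Namely, we compute the whole canonical filtration in randomized polynomial time with an oracle for one problem in $\SZK$, that of approximating the entropy of a samplable distribution.
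In particular, semistability of lattices is in $\AM \cap \coAM$.
We also show that approximating the minimum within $1 + 1/\mathrm{poly}(n)$ has a non-interactive statistical zero-knowledge proof, and that the same oracle suffices to split any lattice into its indecomposable orthogonal summands.
\end{abstract}

\section{Introduction}

Let $L \subset \QQ^n$ be a lattice, presented by a basis.
The density of a nonzero sublattice $M \subseteq L$ is measured by its \emph{normalized determinant}, and we are interested in the smallest value that this can take:
\begin{equation}
  \nd(M) := \det(M)^{1/\rk M}, \qquad \tau^\star(L) := \min_{0 \neq M \subseteq L} \nd(M).
\end{equation}
The lattice is \emph{semistable} if $\tau^\star(L) = \nd(L)$, and \emph{stable} if $\nd(M) > \nd(L)$ for every nonzero $M$ of smaller rank.\footnote{In the literature on reverse Minkowski theorems, ``stable'' usually means semistable with determinant~1.}
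Stuhler and Grayson \cite{Stu76,Gra84} showed that there is a unique chain $0 = L_0 \subset L_1 \subset \cdots \subset L_m = L$ whose quotients $L_i/L_{i-1}$ are semistable lattices with strictly increasing normalized determinants.
This is the \emph{canonical filtration} of $L$, and $\nd(L_1) = \tau^\star(L)$.
We consider two tasks: (1) computing $\tau^\star(L)$, which includes deciding semistability, and (2) finding the canonical filtration.

Neither task is expected to have a polynomial time algorithm.
Minkowski's theorem gives $\tau^\star(L) \leq \lambda_1(L) \leq \sqrt{n}\,\tau^\star(L)$, so both are at least as hard as approximating the length $\lambda_1(L)$ of a shortest vector within a factor $\sqrt{n}$.
That problem is presumed intractable in lattice cryptography, but it is not $\NP$-hard unless the polynomial hierarchy collapses \cite{GG00}.
On the other hand, if we prescribe the rank of $M$, then we obtain a generalization of the exact shortest vector problem, which is $\NP$-hard under randomized reductions \cite{Ajt98}.
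It is natural to ask which of these two problems our tasks resemble.
The results we know of concern the following approximate version.

\begin{definition}
For $\gamma = \gamma(n) > 1$, the input to $\GapDense_\gamma$ is a lattice $L$ and a rational $\tau > 0$.
It is a yes instance if $\tau^\star(L) \geq \tau$, and a no instance if $\tau^\star(L) \leq \tau/\gamma$.
\end{definition}

\begin{theorem}[Consequence of \cite{CDLP13,RS17,LRR26}]
\label{thm:prior}
$\GapDense_\gamma \in \SZK$ for some $\gamma = O(\sqrt{\log n})$.
\end{theorem}
\noindent
The reason is that $\tau^\star(L)$ agrees, up to such a factor, with the reciprocal of the smoothing parameter of the dual lattice, and the smoothing parameter can be approximated within a constant factor in $\SZK$.
The lattice $\ZZ^n$ shows that this comparison must lose a factor of order $\sqrt{\log n}$.
Our goal is to remove the approximation altogether.

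We will do so by a reduction to the following problem, which makes no mention of lattices.

\begin{definition}[Entropy Approximation \cite{GSV99}]
The input to $\EA$ is a Boolean circuit $C$ and an integer $t$.
It is a yes instance if the output of $C$ on a uniformly random input has at least $t+1$ bits of Shannon entropy, and a no instance if it has at most $t-1$ bits.
\end{definition}

\begin{theorem}[\cite{GSV99,MX10}]
\label{thm:ea}
$\EA$ is complete for $\NISZK \subseteq \SZK$, the class of promise problems with non-interactive statistical zero-knowledge proofs.
Every language decidable in randomized polynomial time with an oracle for a promise problem in $\SZK$ belongs to $\AM \cap \coAM$.
\end{theorem}
\noindent
Here and below, an algorithm with such an oracle must succeed however the oracle answers queries that violate the promise.

\subsection{Main Results}

Our main result finds a refinement of the canonical filtration.

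\begin{theorem}
\label{thm:main}
There is a randomized polynomial time algorithm with an oracle for $\EA$ that, given a lattice $L$, outputs with probability at least $2/3$ a chain $0 = C_0 \subset \cdots \subset C_m = L$ whose quotients $C_i/C_{i-1}$ are stable lattices with nondecreasing normalized determinants.
\end{theorem}
\noindent
Merging consecutive quotients of equal normalized determinant gives the canonical filtration, and $\nd(C_1) = \tau^\star(L)$ (see Lemma~\ref{lem:chain}).
Since the canonical filtration is unique, repetition makes the error probability of computing it exponentially small.
Together with Theorem~\ref{thm:ea}, and the fact that $\NP \subseteq \coAM$ collapses the polynomial hierarchy \cite{BHZ87}, this gives the following.

\begin{corollary}
\label{cor:am}
Deciding whether $L$ is semistable, whether $L$ is stable, and whether $\tau^\star(L) \geq \tau$ are all in $\AM \cap \coAM$.
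Computing the canonical filtration is not $\NP$-hard, even under randomized adaptive reductions, unless the polynomial hierarchy collapses.
\end{corollary}

If we allow an inverse polynomial gap, then one oracle query is enough, and we obtain a direct improvement of Theorem~\ref{thm:prior}.

\begin{theorem}
\label{thm:gap}
For every constant $c$, $\GapDense_{1 + n^{-c}} \in \NISZK$.
\end{theorem}

Lastly, the chain in Theorem~\ref{thm:main} determines the orthogonal decompositions of $L$.

\begin{corollary}
\label{cor:split}
The decomposition of a lattice into indecomposable orthogonal summands can be found in randomized polynomial time with an oracle for $\EA$.
In particular, indecomposability is in $\AM \cap \coAM$.
\end{corollary}
\noindent
A vector of length 1 in an integral lattice spans an orthogonal summand.
So deciding whether a positive definite integer Gram matrix represents 1 is also in $\AM \cap \coAM$.

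\subsection{Related Work}

\paragraph{Dense sublattices}
The canonical filtration is modeled on that of Harder and Narasimhan for vector bundles \cite{HN75}.
It is a basic tool in the reverse Minkowski theorem, conjectured by Dadush \cite{DR16} and proved by Regev and Stephens-Davidowitz \cite{RS17}, and in its applications to integer programming \cite{RR23}.
Letwin, Reis, and Rothvoss \cite{LRR26} recently improved the loss in that theorem from $O(\log n)$ to $O(\sqrt{\log n})$.
They also gave an analytic characterization, up to a constant dilation, of the lattices with $\tau^\star \geq 1$.
On the algorithmic side, Dadush and Micciancio \cite{DM13} find a densest sublattice of rank $r$ in time $r^{O(rn)}$, and Dadush \cite{Dad19} finds an $O(\log n)$-approximate canonical filtration in time $2^{O(n)}$.
Our results are about complexity classes and do not improve these running times.

\paragraph{Zero-knowledge proofs for lattice problems}
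Goldreich and Goldwasser \cite{GG00} gave such proofs for approximating shortest and closest vectors within $\sqrt{n/\log n}$.
The smoothing parameter was treated in \cite{CDLP13}, and \cite{APS18} used the reverse Minkowski theorem to obtain non-interactive proofs with polylogarithmic approximation factors.
The closest precedent for an exact problem is lattice isomorphism, which Haviv and Regev placed in $\SZK$ \cite{HR14}.

\paragraph{Linear codes for correlated sources}
Our use of entropy borrows from a line of work beginning with K\"orner and Marton \cite{KM79}, in which several correlated sources are compressed with the \emph{same} random linear code.
The rates at which such a code succeeds are given by an optimization over subspaces, and are found by sorting collisions according to their rank \cite{LPV13,LFP19,PLF21}.
Lemma~\ref{lem:entropy} is a statement of this type, and the counting method in its proof comes from these works.
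What we need in addition is a block length that is polynomial in the dimension, the input size, and the accuracy, and an error bound that holds for every lattice.

\paragraph{Submodular minimization and search-to-decision}
The function $\log\det$ is submodular on sublattices \cite{Stu76}, a fact exploited by the uncrossing arguments of \cite{DR16}.
Submodular functions on subspaces also arise in computing non-commutative rank, which is possible in polynomial time \cite{GGOW16,HH21}.
We eventually reduce to ordinary submodular minimization over sets \cite{GLS88}.
To get there, we isolate a near-optimal sublattice by a random perturbation, in the spirit of \cite{MVV87}, and then change the lattice until lattice reduction can find it, in the spirit of \cite{LM09}.
Perturbations of the metric and estimates of derivatives are also used in the recent preprint \cite{PKE26}, which extracts a dense sublattice from a cryptographic distinguisher for a different purpose.

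Non-semistability is plainly in $\NP$.
Our proofs of semistability, however, use randomness, and we leave the following open.

\begin{conjecture}
Deciding whether a lattice is semistable is in $\NP$.
\end{conjecture}

\section{Notation}

Logarithms and entropies are in base $e$ unless we speak of bits.
A lattice lies in $\QQ^n$, where we may assume $n \geq 3$, and has some rank $d \leq n$.\footnote{A rational Gram matrix can be converted to such a basis, with $n$ polynomial in its size, by diagonalizing it and writing each diagonal entry as a sum of rational squares.}
Its dual is $L^*$.
``Polynomial'' means polynomial in the input length and in the reciprocals of any accuracy parameters.

From now on, sublattices are \emph{primitive}, that is $M = L \cap \spn M$, unless we say otherwise.
We write $M \vee N := L \cap \spn(M + N)$ and $P_M$ for the orthogonal projection to $\spn M$.
The quotient $L/M$ is the lattice $(I - P_M)L$, which has determinant $\det L / \det M$.
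For a threshold $\tau > 0$, which will always be a rational number or a root of one of order at most $2n$, set
\begin{equation}
  f(M) := \log\det M - \rk M \cdot \log\tau, \qquad \phi(L) := \min_{M \subseteq L} f(M), \qquad \exc(M) := f(M) - \phi(L).
\end{equation}
Here $f(0) = 0$, so $\phi(L) \leq 0$.
We call $M$ \emph{$\epsilon$-tight} if $\exc(M) \leq \epsilon$.

We write $\rho_s(x) := \exp(-\pi\|x\|^2/s^2)$, extend $\rho_s$ additively to sets, and let $D_{L,s}$ be the probability measure on $L$ proportional to $\rho_s$.
For symmetric matrices, $\langle A, B\rangle := \Tr(AB)$.
We set $U_{ab} := \frac12(e_ae_b^\top + e_be_a^\top)$, so that $\langle U_{ab}, A\rangle = A_{ab}$.

\section{Preliminaries}

We will call on three polynomial time algorithms.
\begin{itemize}
\item \emph{Lattice reduction} \cite{LLL82}.
One can find a basis $b_1, \dots, b_d$ whose Gram--Schmidt vectors satisfy $\|\tilde b_{i+1}\|^2 \geq \frac12\|\tilde b_i\|^2$, and with $\|b_i\| \leq 2^{d/2}\lambda_r$ for all $i \leq r \leq d$, where $\lambda_r$ is the $r$th successive minimum.
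In particular, sublattices whose determinants are at most exponential in a polynomial have bases of polynomial size, and we always store them in this way.
\item \emph{Gaussian sampling} \cite{GPV08,BLP13}.
Given a basis and $s \geq \max_i\|b_i\|\sqrt{\log(2d+4)/\pi}$, one can sample from $D_{L,s}$ to within total variation distance $2^{-t}$ in time polynomial in $t$ and the input length.
\item \emph{Submodular minimization} \cite[Section 10.3]{GLS88}.
One can minimize a rational submodular function, given by an evaluation oracle, over the subsets of $[m]$ that obey a given list of constraints of the forms $i \in S$, $j \notin S$, and $j \in S \Rightarrow i \in S$.
\end{itemize}

The first lemma is Stuhler's submodularity inequality.
We keep track of its error term, which is the source of the rigidity that we use later.

\begin{lemma}
\label{lem:uncross}
For $M, N \subseteq L$, let $\kappa(M,N) := \langle P_M, P_N\rangle - \rk(M \cap N)$.
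Then
\begin{gather}
  \exc(M \cap N) + \exc(M \vee N) + \tfrac12\kappa(M,N) \leq \exc(M) + \exc(N), \label{eq:uncross}\\
  \kappa(M,N) = \|P_MP_N - P_{M \cap N}\|_F^2 = \tfrac12\|P_M + P_N - P_{M \cap N} - P_{M \vee N}\|_F^2. \label{eq:kappa}
\end{gather}
\end{lemma}
\begin{proof}
Both claims are unchanged by passing to $L/(M \cap N)$, so suppose that $M \cap N = 0$.
Then \eqref{eq:kappa} follows by expanding the squares and using $\rk(M \vee N) = \rk M + \rk N$.
If $\theta_j$ are the principal angles between the spans, then $\kappa = \sum_j\cos^2\theta_j$ and
\[
  \det(M \vee N) \leq \det(M + N) = \det M\det N\prod_j\sin\theta_j.
\]
Since $-\log\sin\theta \geq \frac12\cos^2\theta$, we obtain \eqref{eq:uncross}.
\end{proof}

The next fact is standard.

\begin{lemma}
\label{lem:chain}
Let $0 = C_0 \subset \cdots \subset C_m = L$ have semistable quotients with normalized determinants $t_1 \leq \cdots \leq t_m$, and put $t_0 = 0$ and $t_{m+1} = \infty$.
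If $t_i \leq \tau \leq t_{i+1}$, then $C_i$ minimizes $f$.
\end{lemma}
\begin{proof}
For any $N$, the lattice $(N \cap C_j)/(N \cap C_{j-1})$, of rank $\nu_j$ say, maps into $C_j/C_{j-1}$ by an injective contraction.
Its determinant is therefore at least $t_j^{\nu_j}$.
Thus $f(N) \geq \sum_j\nu_j\log(t_j/\tau) \geq f(C_i)$.
\end{proof}

We will also need to know how $f$ responds to a small deformation.

\begin{lemma}
\label{lem:perturb}
If $A$ is symmetric and $\|A\|_F \leq \frac1{10}$, then $|f((I+A)M) - f(M) - \langle A, P_M\rangle| \leq 3\|A\|_F^2$ for every $M$.
\end{lemma}
\begin{proof}
Let the columns of $V$ be an orthonormal basis of $\spn M$, and let $B = V^\top(2A + A^2)V$.
Then $f((I+A)M) - f(M) = \frac12\log\det(I+B)$ and $\|B\|_F \leq 2.1\|A\|_F$.
Now use $|\log(1+x) - x| \leq x^2$ for $|x| \leq \frac12$, together with $|\frac12\Tr B - \langle A, P_M\rangle| \leq \frac12\|A\|_F^2$.
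\end{proof}

Finally, we recall some consequences of Poisson summation that go back to Banaszczyk \cite{Ban93}.

\begin{lemma}
\label{lem:gauss}
Let $L$ have rank $d$, let $x \sim D_{L,s}$ and $w \sim D_{L^*,1/s}$, and let $Z = \pi\|x\|^2/s^2$.
\begin{enumerate}
\item[(a)] $\rho_s(L) = s^d\rho_{1/s}(L^*)/\det L$, and $\rho_s(L + y) \leq \rho_s((I - P_L)y)\,\rho_s(L)$ for all $y$.
\item[(b)] $\frac{\pi}{s^2}\EE xx^\top = \frac12P_L - \pi s^2\,\EE ww^\top$.
\item[(c)] $\Pr[Z > d + t] \leq e^{-t/2}$ for all $t \geq 0$, and $\EE Z^2 \leq 16d^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $y \in \spn L$ we have $\rho_s(L+y) = \frac{s^d}{\det L}\sum_{v \in L^*}\rho_{1/s}(v)\cos(2\pi\langle v,y\rangle)$.
This gives (a), and differentiating twice at $y = 0$ gives (b).
By (a), $\EE e^{Z/2} = \rho_{\sqrt2 s}(L)/\rho_s(L) \leq 2^{d/2}$, which gives (c).
\end{proof}

\section{Proof of Theorem~\ref{thm:gap}}
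\label{sec:gap}

The idea is to draw many vectors from a very wide Gaussian on $L$ and to reveal one random linear combination of them modulo $qL$.
Modulo a sublattice $M$ of rank $r$, the combination is determined by the vectors modulo $M$, and within $M$ it has room for only $q^r$ values.
So a dense sublattice is a bottleneck that lowers the entropy of the combination.
An average over the random coefficients will show that there are no other bottlenecks.

Fix $L$ with basis $b_1, \dots, b_d$, a threshold $\tau$, and $\delta \in (0,1)$.
Let $\beta = \max_i\|b_i\|$ and $\eta = \delta/(10d)$, and choose an integer $s \geq 2^{d+2}(\tau+\beta)d/\eta$ of polynomial length.
The map $v \mapsto z = (\langle v,b_i\rangle)_i$ embeds $L^*$ in $\ZZ^d$, with $\|z\|^2 \leq d\beta^2\|v\|^2$.
Hence
\begin{equation}
  \label{eq:smooth}
  \rho_{\sqrt2/s}(L^* \setminus \{0\}) \leq \sum_{z \in \ZZ^d \setminus \{0\}}\exp\left(-\frac{\pi s^2\|z\|^2}{2d\beta^2}\right) \leq \eta.
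\end{equation}

We first bound the Gaussian mass of all sublattices at once, including those for which $s$ is not large.

\begin{lemma}
\label{lem:mass}
Every $M \subseteq L$ of rank $r$ has $\rho_s(M) \leq (s/\tau)^r e^{\eta - \phi(L)}$.
\end{lemma}
\begin{proof}
Take a reduced basis of $M$, with Gram--Schmidt lengths $g_1, \dots, g_r$.
Applying Lemma~\ref{lem:gauss}(a) to one coordinate at a time,
\[
  \rho_s(M) \leq \prod_i\rho_s(g_i\ZZ) \leq \prod_i(1 + s/g_i).
\]
Let $j$ be the last index with $g_j \leq 2\tau$, or $j = 0$ if there is none.
For $i \leq j$ we have $g_i \leq 2^{d/2+1}\tau \leq s\eta/d$, so $1 + s/g_i \leq e^{\eta/d}s/g_i$.
For $i > j$ we have $1 + s/g_i \leq s/\tau$.
If $M'$ is generated by the first $j$ basis vectors, the product is therefore at most $(s/\tau)^re^{\eta - f(M')}$.
\end{proof}

Let $k$ be an integer to be chosen, and let $q$ be a power of two with $|\log q - k\log(s\sqrt e/\tau)| \leq 1$.
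Draw $x_1, \dots, x_k \sim D_{L,s}$ and $a \sim \mathrm{Unif}(\{0, \dots, q-1\}^k)$ independently, and define
\begin{equation}
  Y := \sum_{j=1}^k a_jx_j \bmod qL, \qquad H_0 := d\log(s\sqrt e) - \log\det L > 0.
\end{equation}

\begin{lemma}
\label{lem:entropy}
For a polynomially large $k \geq 100/\delta$, which can be computed from the input,
\begin{equation}
  \left|\frac1kH(Y \mid a) - H_0 - \phi(L)\right| \leq \delta.
\end{equation}
\end{lemma}
\begin{proof}
Write $\phi = \phi(L)$.
For the upper bound, let $M$ minimize $f$, let $r = \rk M$, and let $y_j = (I - P_M)x_j \in L/M$.
Given $a$ and the $y_j$, there are at most $q^r$ possible values of $Y$.
Gibbs' inequality and Lemma~\ref{lem:gauss}(a,b) give
\[
  H(y_j) \leq \log\rho_s(L/M) + \frac{\pi}{s^2}\EE\|y_j\|^2 \leq (d-r)\log(s\sqrt e) - \log\det(L/M) + \eta,
\]
where we also used \eqref{eq:smooth} and $(L/M)^* \subseteq L^*$.
Therefore
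\begin{equation}
  \label{eq:upper}
  H(Y \mid a) \leq kH(y_1) + r\log q \leq k(H_0 + \phi + \eta) + d.
\end{equation}

For the lower bound, let $X = (x_1, \dots, x_k)$ and let $X'$ be an independent copy.
Jensen's inequality, applied to the average over $a$, gives
\begin{equation}
  \label{eq:jensen}
  H(Y \mid a) \geq \EE_X[-\log c(X)], \qquad c(X) := \Pr_{X',a}\bigg[\sum_j a_j(x_j - x_j') \in qL\bigg].
\end{equation}
Call $X$ \emph{bounded} if $\pi\|x_j\|^2/s^2 \leq d + 2kH_0 + 2\log k$ for all $j$.
By Lemma~\ref{lem:gauss}(c), this fails with probability at most $e^{-kH_0}$.
If $X$ and $X'$ are bounded, then the coordinates of the $x_j - x_j'$ in the given basis are bounded in absolute value by an integer $W$, where $\log W$ is at most a polynomial plus $O(\log k)$.

For such $X$ and $X'$, let $M$ be the primitive sublattice spanned by the differences, and let $r$ be its rank.
At most $(2W+1)^{d^2}$ sublattices arise in this way.
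The $d \times k$ matrix of coordinates of the differences has a nonsingular $r \times r$ submatrix, whose determinant is at most $(dW)^d$ in absolute value.
The kernel of this submatrix modulo $q$ thus has at most $(dW)^d$ elements.
Conditioning on the other $k - r$ entries of $a$, we see that the event in \eqref{eq:jensen} has probability at most $(dW)^dq^{-r}$ over $a$.

Next we bound the probability that a given $M$ arises.
By Lemmas~\ref{lem:gauss}(a) and~\ref{lem:mass},
\[
  \Pr[x_j' \in x_j + M] = \frac{\rho_s(x_j + M)}{\rho_s(L)} \leq \rho_s\big((P_L - P_M)x_j\big)\left(\frac s\tau\right)^re^{\eta-\phi}\,\frac{\det L}{s^d}.
\]
Let $\Xi := \|\frac{\pi}{ks^2}\sum_jx_jx_j^\top - \frac12P_L\|_F$.
Simultaneously for all $M$,
\[
  \frac{\pi}{s^2}\sum_j\|(P_L - P_M)x_j\|^2 \geq k\left(\frac{d-r}{2} - \sqrt d\,\Xi\right).
\]
We multiply these bounds over $j$ and use $q^{-r} \leq e^r(s\sqrt e/\tau)^{-kr}$.
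The terms of order $kr$ in the exponent cancel.
Summing over $M$, and adding $e^{-kH_0}$ for the event that $X'$ is not bounded, we find that every bounded $X$ satisfies
\[
  c(X) \leq \Gamma\exp\left(-k(H_0 + \phi - \eta - \sqrt d\,\Xi)\right), \qquad \Gamma := 1 + (edW)^d(2W+1)^{d^2}.
\]
For the remaining $X$ we use $c(X) \leq 1$, which costs at most $kH_0e^{-kH_0} \leq 1$ in \eqref{eq:jensen}.

It remains to bound $\EE\,\Xi$.
Since $ue^{-\pi u/2} \leq 1$ for $u \geq 0$, \eqref{eq:smooth} gives $s^2\EE\|w\|^2 \leq \eta$ for $w \sim D_{L^*,1/s}$.
So Lemma~\ref{lem:gauss}(b,c) gives $\EE\,\Xi \leq \pi\eta + 4d/\sqrt k$, and
\begin{equation}
  \label{eq:lower}
  \frac1kH(Y \mid a) \geq H_0 + \phi - \eta - \sqrt d\left(\pi\eta + \frac{4d}{\sqrt k}\right) - \frac{1 + \log\Gamma}{k}.
\end{equation}
We have $\eta + \pi\sqrt d\,\eta \leq \delta/2$, and $\log\Gamma$ depends only logarithmically on $k$.
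Thus a polynomially large $k$ makes the errors in both \eqref{eq:upper} and \eqref{eq:lower} at most $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Using Gaussian sampling, we build a circuit whose output is exponentially close in total variation to $(a,Y)$, and close enough that its entropy is within one bit of
\[
  H(a,Y) = k\log q + H(Y \mid a).
\]
Let $\gamma = 1 + n^{-c}$ and take $\delta = \frac1{10}\log\gamma$.
A yes instance has $\phi(L) = 0$, while a no instance has $\phi(L) \leq -10\delta$.
By Lemma~\ref{lem:entropy}, the values of $H(a,Y)$ in the two cases lie on opposite sides of the computable number $k\log q + k(H_0 - 5\delta)$, at distance at least $4k\delta \geq 400$ from it.
This is a many-one reduction to $\EA$, so Theorem~\ref{thm:ea} completes the proof.
\end{proof}

Querying $\EA$ at every integer threshold gives the entropy of the same circuit to within two bits.
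So we have also proved the following, which is the only way that we will use the oracle from now on.

\begin{corollary}
\label{cor:value}
Given $L$, $\tau$, and $\delta$, one can compute $\phi(L)$ to within $\delta$ in polynomial time with an oracle for $\EA$.
\end{corollary}

\section{Proof of Theorem~\ref{thm:main}}

Two obstacles remain.
Corollary~\ref{cor:value} returns a number rather than a sublattice, and it cannot separate two values of $f$ that are exponentially close.
We deal with the first by differentiating $\phi$ with respect to the metric.
For the second, we show that near-minimizers of $f$ generate a distributive lattice in the order-theoretic sense.
This can be learned with inverse polynomial precision, and after that $f$ can be minimized on it with exact arithmetic.
All algorithms in this section may use the oracle.

\begin{lemma}
\label{lem:locate}
Given $L$, $\tau$, and $\alpha \in (0,\frac12)$, one can find in polynomial time a symmetric matrix $\tilde P$, with dyadic entries of $O(\log(n/\alpha))$ bits, such that with probability at least $1 - \alpha$ some $\alpha$-tight $M$ has $\|\tilde P - P_M\|_F \leq \alpha$.
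\end{lemma}
\begin{proof}
Consider the concave function $\psi(A) := \min_M\{f(M) + \langle A, P_M\rangle\}$.
Set
\[
  \zeta = \frac{\alpha}{4n}, \qquad \ell = \left\lceil\frac{2n^2}{\alpha\zeta}\right\rceil, \qquad t = \frac{\zeta}{20n^2(\ell+1)^2}.
\]
Let $A = t\sum_{a \leq b}i_{ab}U_{ab}$, where the $i_{ab}$ are independent and uniform in $[\ell]$.
Let $M$ attain the minimum in $\psi(A)$.
Then $\exc(M) \leq 2\sqrt n\|A\|_F \leq \alpha$, and for all $a \leq b$,
\begin{equation}
  \label{eq:slopes}
  \frac{\psi(A + tU_{ab}) - \psi(A)}{t} \leq (P_M)_{ab} \leq \frac{\psi(A) - \psi(A - tU_{ab})}{t}.
\end{equation}
If we vary only $i_{ab}$, these difference quotients form a nonincreasing sequence in $[-1,1]$.
So the two sides of \eqref{eq:slopes} differ by more than $\zeta$ for at most $2/\zeta$ values of $i_{ab}$.
With probability at least $1 - \alpha$, this happens for no pair $(a,b)$.

For $A'$ equal to $A$ or $A + tU_{ab}$, Lemma~\ref{lem:perturb} gives
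\[
  |\phi((I+A')L) - \psi(A')| \leq 3n^2(\ell+1)^2t^2 \leq \zeta t/6.
\]
Corollary~\ref{cor:value} therefore lets us compute the left side of \eqref{eq:slopes} to within $\zeta$.
After rounding, we know each entry of $P_M$ to within $4\zeta = \alpha/n$.
\end{proof}

\begin{lemma}
\label{lem:find}
Given $L$, $\tau$, and $\delta \in (0,1)$, one can find a basis of a $\delta$-tight sublattice in polynomial time, with probability at least $1 - \delta$.
\end{lemma}
\begin{proof}
Scale $L$ and $\tau$ so that $L \subseteq \ZZ^n$.
We run for a polynomial number $J$ of steps, and take $\alpha = \min(\delta/J, 1/(100n))$.
In each step, we apply Lemma~\ref{lem:locate} to the current lattice and then replace that lattice by its image under $\tilde T := 2I - \frac32\tilde P$.
Suppose that all of these calls succeed, and let $M$ be the $\alpha$-tight sublattice located by the first.

We claim that every later call locates the image of the same $M$.
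Let $T := 2I - \frac32P_M$, which halves lengths in $\spn M$ and doubles them in its orthogonal complement.
For $N \neq M$, submodularity in the lattice $TL$ gives
\begin{align*}
  f(TN) - f(TM) &\geq \big[f(T(N \cap M)) - f(TM)\big] + \big[f(T(N \vee M)) - f(TM)\big] \\
  &= f(N \cap M) + f(N \vee M) - 2f(M) + \big(\rk(N \vee M) - \rk(N \cap M)\big)\log2 \\
  &\geq \log 2 - 2\alpha.
\end{align*}
Now $\tilde T = (I+E)T$, where $E$ has operator norm at most $3\alpha \leq 3/(100n)$.
Replacing $T$ by $\tilde T$ thus changes each value of $f$ by at most $0.031$.
So $\tilde TM$ minimizes $f$ in $\tilde TL$, and every other sublattice has excess greater than $\frac12$.
The claim follows by induction.

Each step multiplies lengths in the image of $\spn M$ by at most $0.52$, and distances to it by at least $1.9$.
Let $r = \rk M$, which we know as the integer nearest to $\Tr\tilde P$.
Initially, $f(M) \leq 1$, so $\det M \leq \Delta := e\max(1,\tau)^n$.
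Every sublattice of $\ZZ^n$, primitive or not, has determinant at least 1.
Hence $\lambda_r(M) \leq n^{n/2}\Delta$ by Minkowski's second theorem, and every $x \in L \setminus M$ has
\[
  \dist(x, \spn M) = \frac{\det(M + \ZZ x)}{\det M} \geq \frac1\Delta.
\]
Choose $J$ so that $(1.9/0.52)^J > (2n)^{n/2}\Delta^2$.
Then the first $r$ vectors of a reduced basis of the final lattice are shorter than every lattice vector outside the image of $M$.
They are therefore a basis of that image, and we map them back to $L$.
The bit lengths grow only linearly with the number of steps.
\end{proof}

We turn to the structure of the near-minimizers.
For the rest of the section, $\epsilon := n^{-20}$ and $\delta := \epsilon/(n+1)^2$.
By \eqref{eq:uncross}, any two $\epsilon$-tight sublattices have $0 \leq \kappa(M,N) \leq 4\epsilon$.
Given a chain $K_0 \subset \cdots \subset K_m$, we write
\[
  d_i := \rk K_i - \rk K_{i-1}, \qquad \nu_i(N) := \rk(N \cap K_i) - \rk(N \cap K_{i-1}),
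\]
and $S(N) := \{i \in [m] : \nu_i(N) = d_i\}$.
Given a relation $\Rightarrow$ on $[m]$, we call $S \subseteq [m]$ \emph{closed} if $j \in S$ and $j \Rightarrow i$ imply $i \in S$.

\begin{lemma}
\label{lem:structure}
Let $\sG$ be a nonempty finite set of $\delta$-tight sublattices, and let $\sD$ be its closure under $\cap$ and $\vee$.
Then every member of $\sD$ is $\epsilon$-tight.
Moreover, one can compute in polynomial time a chain $K_0 \subset \cdots \subset K_m$ in $\sD$, running from its least to its greatest element, and a relation $\Rightarrow$ on $[m]$, with these properties.
\begin{enumerate}
\item[(a)] $\nu_i(M) \in \{0,d_i\}$ for all $M \in \sD$ and all $i$.
\item[(b)] The map $M \mapsto S(M)$ is a bijection from $\sD$ to the closed sets, taking $\cap$ and $\vee$ to $\cap$ and $\cup$.
Its inverse $S \mapsto M_S$ is computable in polynomial time.
\end{enumerate}
\end{lemma}
\begin{proof}
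We first show that $\epsilon$-tight $M, N, N'$ obey the distributive law.
Take the inner product of $P_N + P_{N'} - P_{N \cap N'} - P_{N \vee N'}$ with $P_M$.
By Lemma~\ref{lem:uncross}, the result is at most $\sqrt{8n\epsilon}$ in absolute value, and it is within $20\epsilon$ of the integer
\[
  \rk(M \cap N) + \rk(M \cap N') - \rk(M \cap N \cap N') - \rk(M \cap (N \vee N')).
\]
This integer must then be zero.
So the inclusion $(M \cap N) \vee (M \cap N') \subseteq M \cap (N \vee N')$ is an equality.

Any intersection or join of sublattices is achieved by at most $n+1$ of them, as we may discard those that do not change the rank.
By \eqref{eq:uncross}, every join of intersections of members of $\sG$ is thus $\epsilon$-tight.
By the distributive law, these joins are closed under intersection.
So they make up all of $\sD$, and $\sD$ is distributive.

To build the chain, begin with the intersection and the join of all of $\sG$.
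As long as some $G \in \sG$ has $K_{i-1} \vee (G \cap K_i)$ strictly between $K_{i-1}$ and $K_i$, insert this element.
There are at most $n$ insertions.
By distributivity, the map $M \mapsto K_{i-1} \vee (M \cap K_i)$ preserves $\cap$ and $\vee$ on $\sD$.
At the end it takes only the values $K_{i-1}$ and $K_i$ on $\sG$, and hence on $\sD$.
The rank of its value at $M$ is $\rk K_{i-1} + \nu_i(M)$.
This proves (a), and shows that $S(\cdot)$ respects the two operations.
It is injective, because $\rk M = \rk K_0 + \sum_{i \in S(M)}d_i$, so that $S(M) = S(N)$ forces $M$, $N$, and $M \cap N$ to have the same rank.

Finally, declare $j \Rightarrow i$ if every $G \in \sG$ with $j \in S(G)$ also has $i \in S(G)$.
Then every $S(M)$ with $M \in \sD$ is closed.
Conversely, a closed set $S$ is the image of
\[
  M_S := K_0 \vee \bigvee_{j \in S}\ \bigcap_{G \in \sG:\ j \in S(G)}G. \qedhere
\]
\end{proof}

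The next lemma is the key point: a near-minimizer that is missing from $\sD$ is separated from it by a large margin, in one of a short list of directions.
Let $E_i := P_{K_i} - P_{K_{i-1}}$.
The \emph{test matrices} of $\sD$ are
\begin{enumerate}
\item[(T1)] $P_{K_0} + P_{K_m} - I$;
\item[(T2)] $\pm\big(E_iU_{ab}E_i - d_i^{-1}\langle E_i, U_{ab}\rangle E_i\big)$, for all $i$, $a$, and $b$;
\item[(T3)] $d_i^{-1}E_i - d_j^{-1}E_j$, whenever $j \Rightarrow i$.
\end{enumerate}
There are polynomially many, they are rational, and each has $\|A\|_F \leq \sqrt n$.

\begin{lemma}
\label{lem:separate}
If $N$ is $\epsilon$-tight and $N \notin \sD$, then some test matrix $A$ has
\begin{equation}
  \label{eq:separate}
  \langle A, P_N\rangle \leq \min_{M \in \sD}\langle A, P_M\rangle - \frac1{4n}.
\end{equation}
\end{lemma}
\begin{proof}
We begin with estimates that hold for every $\epsilon$-tight $N$, and in particular for members of $\sD$.
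Write $\nu_i = \nu_i(N)$.
Applying Lemma~\ref{lem:uncross} to $N$ and each of $K_i$ and $K_{i-1}$ gives
\begin{equation}
  \label{eq:block}
  |\langle E_i, P_N\rangle - \nu_i| \leq 4\epsilon, \qquad \|P_NE_i - Q_i\|_F \leq 4\sqrt\epsilon,
\end{equation}
where $Q_i := P_{N \cap K_i} - P_{N \cap K_{i-1}}$ is an orthogonal projection of rank $\nu_i$.
Since $E_iP_NE_i = (P_NE_i)^\top(P_NE_i)$, it follows that $\|E_iP_NE_i - Q_i\|_F \leq 8\sqrt\epsilon$.
The matrix $Z_i := E_iP_NE_i - d_i^{-1}\langle E_i, P_N\rangle E_i$ has $\|Z_i\|_F^2 = \|E_iP_NE_i\|_F^2 - d_i^{-1}\langle E_i, P_N\rangle^2$, and so
\begin{equation}
  \label{eq:traceless}
  \left|\,\|Z_i\|_F^2 - \nu_i\left(1 - \frac{\nu_i}{d_i}\right)\right| \leq 20\sqrt{n\epsilon} \leq \frac1{16n^2}.
\end{equation}
The inner products of $P_N$ with the matrices (T2) are the entries of $\pm Z_i$.
We now consider three cases.

First, suppose that $K_0 \subseteq N \subseteq K_m$ fails.
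The matrix (T1) has inner product exactly $\rk K_0$ with $P_M$ for every $M \in \sD$.
Its inner product with $P_N$ is at most
\[
  \rk(N \cap K_0) + \rk(N \cap K_m) - \rk N + 8\epsilon \leq \rk K_0 - 1 + 8\epsilon.
\]

Second, suppose that $0 < \nu_i < d_i$ for some $i$.
Then $\nu_i(1 - \nu_i/d_i) \geq \frac12$, so \eqref{eq:traceless} shows that some entry of $Z_i$ has absolute value at least $1/(2n)$.
For members of $\sD$, all such entries have absolute value at most $1/(4n)$, by \eqref{eq:traceless} and Lemma~\ref{lem:structure}(a).
So a matrix (T2) satisfies \eqref{eq:separate}.

Third, suppose that $\nu_i \in \{0,d_i\}$ for all $i$, but that $S(N)$ is not closed.
Choose $j \Rightarrow i$ with $j \in S(N)$ and $i \notin S(N)$.
By \eqref{eq:block}, the corresponding matrix (T3) has inner product at most $-1 + 8\epsilon$ with $P_N$, and at least $-8\epsilon$ with $P_M$ for every $M \in \sD$.

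It remains to show that one of these cases occurs.
If none does, let $S = S(N)$ and $P = P_{K_0} + \sum_{i \in S}E_i$.
The projections $P$, $P_N$, and $P_{M_S}$ have the same rank $r$.
By \eqref{eq:block}, $\langle P, P_N\rangle \geq r - 4n\epsilon$, so $\|P_N - P\|_F^2 \leq 8n\epsilon$, and the same holds for $M_S$.
Thus $\|P_N - P_{M_S}\|_F^2 \leq 32n\epsilon$, and
\[
  \rk(N \cap M_S) = \langle P_N, P_{M_S}\rangle - \kappa(N, M_S) \geq r - 16n\epsilon - 4\epsilon > r - 1.
\]
This gives $N = M_S \in \sD$, a contradiction.
\end{proof}

We can now put the algorithm together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We will make polynomially many calls to Lemma~\ref{lem:find}.
By shrinking their accuracy parameters, we may assume that they all succeed.
Take $\tau = \nd(L)$, so that $f(0) = f(L) = 0$.
Then $L$ is stable exactly when $0$ and $L$ are the only minimizers of $f$.

We first find a set $\sG$ of $\delta$-tight sublattices whose closure $\sD$ contains every minimizer of $f$.
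Start with a single $\delta$-tight sublattice, and let $\xi = \delta/(4n)$.
In each round, for each test matrix $A$ of the current $\sD$, use Lemma~\ref{lem:find} to find $M_A$ such that $(I + \xi A)M_A$ is $\frac{\xi}{100n}$-tight in $(I + \xi A)L$, for the same $\tau$.
If some $M_A$ is not in $\sD$, which we can check by Lemma~\ref{lem:structure}(b), add it to $\sG$ and begin a new round.
Otherwise, stop.

By Lemma~\ref{lem:perturb}, every minimizer $N$ of $f$ satisfies
\begin{equation}
  \label{eq:round}
  \exc(M_A) + \xi\langle A, P_{M_A}\rangle \leq \xi\langle A, P_N\rangle + 6\xi^2n + \frac{\xi}{100n}.
\end{equation}
This has two consequences.
First, $\exc(M_A) \leq (2n+1)\xi \leq \delta$, so $\sG$ continues to consist of $\delta$-tight sublattices.
Second, $\langle A, P_{M_A}\rangle < \langle A, P_N\rangle + \frac1{4n}$.
If $N \notin \sD$, then the matrix $A$ from Lemma~\ref{lem:separate} therefore has $M_A \notin \sD$.
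So we stop only when $\sD$ contains all minimizers.

To bound the number of rounds, use Lemma~\ref{lem:structure} to identify the latest $\sD$ with a family of subsets of $[m]$, where $m \leq n$.
Each earlier $\sD$ becomes a subfamily closed under union and intersection.
Such a family is determined by its least member, its greatest member, and the implications $j \in S \Rightarrow i \in S$ that hold throughout it.
Each addition to $\sG$ must shrink the least member, enlarge the greatest, or destroy an implication.
So there are at most $n^2 + 2n$ additions.

Next, we minimize $f$ on $\sD$ exactly.
The function $S \mapsto f(M_S)$ is submodular on the closed sets.
Its values are irrational, but
\[
  2d\,f(M) = \log\frac{\det(M)^{2d}}{\det(L)^{2\rk M}}
\]
is the logarithm of a rational number of polynomial length.
We can thus compare values exactly, and distinct values differ by at least $2^{-b}$ for a known polynomial $b$.
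Round each value to within $\sigma := 2^{-b}/(m^2+3)$, and add $2\sigma|S|(m - |S|)$.
For incomparable sets, the added term gives a slack of at least $4\sigma$ in the submodular inequality, which absorbs the rounding errors.
The result is a rational submodular function, and on any family of closed sets its minimizers also minimize $f$.
Submodular minimization therefore finds a minimizer of $f$.
If $\phi(L) < 0$, it is neither $0$ nor $L$.
If $\phi(L) = 0$, then $K_0 = 0$ and $K_m = L$, and we minimize again under the constraints $i \in S$ and $j \notin S$, for each pair $(i,j)$ for which they are feasible.
Either way, we find a minimizer $M \notin \{0, L\}$ or learn that $L$ is stable.

If $L$ is stable, we output $0 \subset L$.
Otherwise, we recurse on $M$ and on $L/M$ and concatenate the two chains.
Since $M$ minimizes $f$, the last quotient in the first chain has normalized determinant at most $\tau$, and the first quotient in the second has normalized determinant at least $\tau$.
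So the normalized determinants along the whole chain are nondecreasing.
There are fewer than $2n$ recursive calls, each on a quotient of two members of the final chain.
These members satisfy $\det C_i \leq \nd(L)^{\rk C_i}$, so all of the calls have inputs of polynomial size.
\end{proof}

\begin{remark}
The argument does not extend to sublattices of a prescribed rank, as is to be expected from the $\NP$-hardness of that problem.
The random linear combination in Section~\ref{sec:gap} charges the same amount $\log q$ for each dimension of a sublattice.
It therefore sees only the lower convex envelope of the points $(\rk M, \log\det M)$, and a shortest vector may lie well above that envelope.
\end{remark}

\section{Proof of Corollary~\ref{cor:split}}

Let $C_0 \subset \cdots \subset C_m$ be the chain from Theorem~\ref{thm:main}, and now let $E_i := P_{C_i} - P_{C_{i-1}}$.

\begin{lemma}
\label{lem:summand}
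If $L$ is the orthogonal direct sum of $L'$ and $L''$, then $P_{L'} = \sum_{i \in S}E_i$ for some $S \subseteq [m]$.
\end{lemma}
\begin{proof}
Fix $N = C_i$, and by Lemma~\ref{lem:chain} choose $\tau$ so that $N$ minimizes $f$.
Let $N' = N \cap L'$ and $N'' = P_{L''}N$, where $N''$ need not be primitive.
The projection $P_{L''}$ maps $N/N'$ bijectively to $N''$.
Hence
\[
  f(N) \geq f(N') + f(N'') = f(N' + N'') \geq \phi(L) = f(N),
\]
using that passing to the primitive sublattice with the same span can only decrease $f$.
So this projection preserves the volume of $N/N'$, which means that $N/N' \subseteq \spn L''$.
It follows that $P_N$ commutes with $P_{L'}$.

Thus $P_{L'}$ preserves every $C_i$ and commutes with every $E_i$, and so it splits each $C_i/C_{i-1}$ into two orthogonal summands.
If both were nonzero, then one would have normalized determinant at most $\nd(C_i/C_{i-1})$, contradicting stability.
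Therefore $P_{L'}E_i \in \{0, E_i\}$ for all $i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:split}]
Let $R$ be the ring of $c \in \QQ^m$ such that $\sum_ic_iE_i$ maps $L$ into $L$.
The $c_i$ are rational eigenvalues of an integer matrix, so $R \subseteq \ZZ^m$, and we can compute a basis of $R$ by integer linear algebra.
By Lemma~\ref{lem:summand}, the orthogonal summands of $L$ correspond to the sets $S$ whose indicator vectors $1_S$ lie in $R$.

We find these sets as in \cite{LS17}.
Form the graph on $[m]$ that joins $i$ and $j$ unless some $c \in R$ has $c_i - c_j = 1$.
Its edges can be found by computing greatest common divisors.
If $1_S \in R$, then no edge leaves $S$.
Conversely, suppose that no edge leaves $S$.
For $i \in S$ and $j \notin S$, subtracting a constant vector gives $c^{ij} \in R$ that equals 1 at $i$ and 0 at $j$.
Then
\[
  1_S = 1 - \prod_{i \in S}\bigg(1 - \prod_{j \notin S}c^{ij}\bigg) \in R.
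\]
The indecomposable summands therefore correspond to the connected components of the graph.
The last assertion of the corollary follows from Theorem~\ref{thm:ea}.
\end{proof}

\end{document}
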